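# Convex rate-independent systems without compactness: existence, uniqueness, and a characterization of Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke proved that the rate-independent system with energy $tJ(u)$ and dissipation $\|\dot u\|$ on a Hilbert space has a unique left-continuous energetic solution if $J$ is convex and one-homogeneous and $J(u^0)<\infty$. We prove existence without compactness for general time-dependent convex energies, on Hilbert spaces and on complete CAT(0) spaces. A comparison inequality for the quantity (distance)² − (energy difference)² gives uniqueness for large classes of energies. For $tJ(u)$ we remove the homogeneity and finite-energy assumptions, and obtain Lipschitz dependence on the data and an optimal discretization rate. Finally, uniqueness for all convex $J$ characterizes Hilbert spaces among Banach spaces of dimension at least three. The same characterization holds for gradient flows.

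## 1. Known results and new results

### 1.1 Background

Let $X$ be a Hilbert space and let $J:X\to[0,\infty]$ be convex, lower semicontinuous (lsc), densely defined and positively one-homogeneous. Mielke [1, Theorem 1.1] showed that the system $(X,tJ,\|\cdot\|)$ has a unique left-continuous energetic solution whenever $J(u^0)<\infty$. His proof reparametrizes the gradient flow of $J$. To my knowledge, the best other results are the following.

* **Existence.** The general theory [2, 3] needs compact sublevels in a topology in which the stable sets are closed. For convex energies the stable sets need not be weakly closed. Apart from special classes, such as quadratic or smooth uniformly convex energies, existence without compactness was "largely open" [1].
* **Uniqueness.** The general theorems [2, 4, 5] allow more general dissipations than ours. They need a uniformly convex energy with Lipschitz second derivative.
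* **Infinite initial energy.** Well-posedness for $J(u^0)=\infty$ is posed as an open problem in [1, Sections 4.2 and 6].
* **Other norms.** Gradient flows of convex functions need not be contractive [6], and contractivity characterizes inner products among strictly convex finite-dimensional norms [7]. Failure of contraction does not imply non-uniqueness. The non-uniqueness example in [6] uses a norm that is not strictly convex.

### 1.2 Setting

In Theorems 1–3, $(X,d)$ is a complete CAT(0) space, for example a Hilbert space. Thus $X$ is complete and geodesic, and every geodesic $(x_\theta)_{\theta\in[0,1]}$ satisfies
$$d(z,x_\theta)^2\le(1-\theta)d(z,x_0)^2+\theta d(z,x_1)^2-\theta(1-\theta)d(x_0,x_1)^2. \tag{H}$$
Convexity means convexity along geodesics. We use two standard facts [8]: the distance is jointly convex, and a proper convex lsc function $X\to[0,\infty]$ with bounded sublevels attains its minimum.

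Let $I=[a,T]$ and $E:I\times X\to[0,\infty]$. We assume:

* **(A1)** Each $E(t,\cdot)$ is convex and lsc, with domain $D\ne\emptyset$ independent of $t$.
* **(A2)** For $x\in D$ we have $E(t,x)-E(r,x)=\int_r^tP(\tau,x)\,d\tau$, where $|P(t,x)|\le\lambda(t)(1+E(t,x))$ and $\lambda\in L^1(I)$.
* **(A3)** If $x_n\to x$ in $D$ and $E(t,x_n)\to E(t,x)$, then $P(t,x_n)\to P(t,x)$.

Conditions (A2) and (A3) are the usual kind of control on the power $P=\partial_tE$. They hold for $tJ(x)$ if $a>0$. On a Hilbert space they hold for $J(x)-\langle f(t),x\rangle+C$ if $J$ is superlinear, $f\in W^{1,1}(I;X)$ and $C$ is large.

The stable set is
$$S(t)=\{x\in D:\ E(t,x)\le E(t,y)+d(x,y)\text{ for all }y\}.$$
An *energetic solution* is a curve $u$ such that $u(t)\in S(t)$ for all $t$, the function $P(\cdot,u(\cdot))$ is integrable, and
$$E(t,u(t))+\operatorname{Var}(u;[r,t])=E(r,u(r))+\int_r^tP(\tau,u(\tau))\,d\tau\qquad(r<t). \tag{E}$$
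For a partition $a=t_0<\dots<t_N=T$, the *incremental scheme* is
$$U_0=u^0,\qquad U_k\in\operatorname{argmin}\big(E(t_k,\cdot)+d(U_{k-1},\cdot)\big).$$
Its interpolant is $U(t)=U_k$ on $[t_k,t_{k+1})$, with $U(T)=U_N$.

### 1.3 New results

**Theorem 1 (existence without compactness).** Assume (A1)–(A3) and $u^0\in S(a)$. For any sequence of partitions with mesh tending to zero, a subsequence of the interpolants converges in $(X,d)$, at every time, to an energetic solution starting at $u^0$. There is also a left-continuous energetic solution starting at $u^0$.

Define
$$Q_t(x,y)=d(x,y)^2-\big(E(t,x)-E(t,y)\big)^2 .$$
This quantity is nonnegative when $x,y\in S(t)$. For two curves $u,v$ write $\Delta E=E(\tau,u(\tau))-E(\tau,v(\tau))$, and define $\Delta P$ likewise.

**Theorem 2 (comparison and uniqueness).** Assume (A1)–(A3). Let $u$ be an energetic solution, and let $v$ be an energetic solution or a constant in $D$. Then for $r<t$,
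$$Q_t(u(t),v(t))+2\int_r^t\Delta E\,\Delta P\,d\tau\le Q_r(u(r),v(r)). \tag{1}$$
The left-continuous solution from each $u^0\in S(a)$ is unique in either of the following cases.

* **(a)** There are $b,\kappa\in L^1(I)$ such that, for a.e. $t$, we have $0\le\kappa(t)<b(t)$ and $P(t,\cdot)-b(t)E(t,\cdot)$ is $\kappa(t)$-Lipschitz on $S(t)$.
* **(b)** $X$ is a Hilbert space and $E(t,x)=J(x)-\langle f(t),x\rangle+C$, where $f\in W^{1,1}(I;X)$ and $\nabla J$ is Lipschitz and strongly monotone.

Case (a) needs neither smoothness nor strict convexity. For $a>0$ it covers $tJ+G$ whenever $G\ge0$ is convex with Lipschitz constant less than $1$. The strict inequality is necessary: $E(t,x)=|x|$ on $\mathbb R$ satisfies the condition with $\kappa=b$, and every nonincreasing curve in $[0,1]$ is a solution. Case (b) lowers the required regularity from $C^{2,1}$ to $C^{1,1}$ for norm dissipation.

For $E=tJ$, a *solution from $u^0$* is a curve on $[0,\infty)$ that is an energetic solution on every $[r,T]$ with $r>0$ and satisfies $u(0)=u^0=\lim_{t\downarrow0}u(t)$.

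**Theorem 3 (the energy $tJ$).** Let $J:X\to[0,\infty]$ be proper, convex and lsc.

* **(a)** Every $u^0\in\overline{\operatorname{dom}J}$ has exactly one left-continuous solution. If $J(u^0)<\infty$, then $J(u(t))\le J(u^0)$ and (E) also holds for $r=0$.
* **(b)** Solutions $u,v$ from $u^0,v^0$ satisfy $\int_0^Td(u,v)^2dt\le\frac32\,T\,d(u^0,v^0)^2$.
* **(c)** If $J(u^0)<\infty$, the scheme on any partition of $[0,T]$ with mesh $h$ satisfies $\int_0^Td(U,u)^2dt\le3hT^2J(u^0)^2$. The order $h$ is optimal.

Part (a) contains [1, Theorem 1.1]. It also settles the problem on infinite initial energy; see the end of Section 5.

**Theorem 4 (Hilbert geometry is necessary).** For a real Banach space $X$ with $\dim X\ge3$, the following are equivalent.

1. The norm comes from an inner product.
2. For every convex lsc $J:X\to[0,\infty]$ and every $u^0$ with $J(u^0)<\infty$, the system $(X,tJ,\|\cdot\|)$ has at most one left-continuous solution from $u^0$.
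3. For all such $J$ and $u^0$, the problem $0\in\partial(\frac12\|\cdot\|^2)(w')+\partial J(w)$, $w(0)=u^0$, has at most one solution in $H^1_{\rm loc}([0,\infty);X)$.

In particular, uniqueness fails in $\ell^p_3$ for every $p\ne2$, and for smooth norms arbitrarily close to the Euclidean one. For strictly convex norms, our counterexamples have unbounded slope near $u^0$. We make no claim about Lipschitz or one-homogeneous counterexamples.

The proof of Theorem 1 uses arclength parametrization, as in [9], and approximate evolution variational inequalities, as in [10, 11]. Compactness is then needed only for two real monotone functions. The proof of Theorem 4 uses an extremal norm in the spirit of Rota and Strang [12], and Kakutani's characterization of Euclidean spaces [13].

## 2. Three lemmas

Put $\Lambda(t)=\int_a^t\lambda$. By (A2) and Gronwall's lemma,
$$1+E(t,x)\le e^{|\Lambda(t)-\Lambda(r)|}(1+E(r,x)). \tag{2}$$
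The first two lemmas are versions of standard facts [3].

**Lemma 5.** If $x_n\in S(t_n)$, $t_n\to t$ and $x_n\to x$, then $x\in S(t)$, $E(t,x_n)\to E(t,x)$ and $P(t,x_n)\to P(t,x)$.

*Proof.* Lower semicontinuity, (2) and stability give, for $y\in D$,
$$E(t,x)\le\liminf E(t,x_n)\le\limsup E(t,x_n)\le E(t,y)+d(x,y).$$
So $x\in S(t)$. Now take $y=x$ and use (A3). ∎

Call $u$ *admissible* if it has bounded variation and $u(t)\in S(t)$ for all $t$. Stability and (2) then bound $E(\tau,u(t))$ uniformly in $\tau$ and $t$. For a partition $(t_k)$ of $[r,t]$, set $u_k=u(t_k)$, let $\bar u=u_k$ on $(t_{k-1},t_k]$, and put
$$\varepsilon_k=E(t_{k-1},u_k)+d(u_{k-1},u_k)-E(t_{k-1},u_{k-1})\ge0.$$
The curve $u$ has at most countably many discontinuities. Hence Lemma 5 and dominated convergence give, as the mesh tends to zero,
$$E(\cdot,\bar u)\to E(\cdot,u)\ \text{ boundedly a.e.},\qquad P(\cdot,\bar u)\to P(\cdot,u)\ \text{ in }L^1. \tag{3}$$

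**Lemma 6.** An admissible curve satisfying "$\le$" in (E) on $[a,T]$ is an energetic solution. For an energetic solution, $\sum_k\varepsilon_k\to0$ as the mesh tends to zero.

*Proof.* We have
$$0\le\sum_k\varepsilon_k=E(t,u(t))-E(r,u(r))+\sum_kd(u_{k-1},u_k)-\int_r^tP(\tau,\bar u)\,d\tau .$$
By (3), $\limsup\sum\varepsilon_k$ is at most the left side of (E) minus its right side. This difference is therefore nonnegative on every interval. It is also additive over adjacent intervals. Both claims follow. ∎

**Lemma 7.** Let $F$ be convex, let $x,y,z\in\operatorname{dom}F$, and put $l=d(x,y)$. Suppose
$$F(y)+l\le\inf\big(F+d(x,\cdot)\big)+\varepsilon,\qquad \varepsilon\ge0,\quad l\varepsilon\le1.$$
Put $A=F(z)-F(y)$, $m=F(x)-F(y)$ and $R=\sqrt{l\varepsilon}\,(2+d(y,z)^2)$. With $Q$ defined from $F$,
$$d(y,z)^2-d(x,z)^2\le2lA-l^2+R, \tag{4}$$
$$Q(y,z)-Q(x,z)\le(m-l)(m+l-2A)+R. \tag{5}$$

*Proof.* Let $z_\theta$ be the geodesic from $y$ to $z$. The hypothesis and convexity give $l-\varepsilon\le\theta A+d(x,z_\theta)$. By (H),
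$$2l\,d(x,z_\theta)\le l^2+d(x,z_\theta)^2\le(2-\theta)l^2+\theta d(x,z)^2-\theta(1-\theta)d(y,z)^2 .$$
Combining these and dividing by $\theta$ yields
$$d(y,z)^2-d(x,z)^2\le2lA-l^2+\theta d(y,z)^2+2l\varepsilon/\theta .$$
Take $\theta=\sqrt{l\varepsilon}$, or let $\theta\downarrow0$ if $l\varepsilon=0$. This proves (4). Adding $(A-m)^2-A^2$ to both sides gives (5). ∎

## 3. Proof of Theorem 1

**Bounds.** Put $l_k=d(U_{k-1},U_k)$. Minimality and the triangle inequality give $U_k\in S(t_k)$ and
$$E(t_k,U_k)+l_k\le E(t_k,U_{k-1}).$$
By (2), $1+E(t,U_k)\le M:=e^{2\Lambda(T)}(1+E(a,u^0))$ for all $t$ and $k$. Summation gives
$$E(T,U_N)+\sum_kl_k\le E(a,u^0)+\int_a^TP(\tau,U)\,d\tau\le L:=M(1+\Lambda(T)). \tag{6}$$

Let $s_k=l_1+\dots+l_k$. Let $w:[0,L]\to X$ run at unit speed along the geodesic polygon $U_0,\dots,U_N$ and then stay at $U_N$. Convexity gives $1+E(t,w(s))\le M$, so
$$|E(t,w(s))-E(r,w(s))|\le M|\Lambda(t)-\Lambda(r)|. \tag{7}$$
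Define two nondecreasing functions:

* $c(s)=\Lambda(t_k)$ on $[s_{k-1},s_k)$, and $c=\Lambda(T)$ on $[s_N,L]$;
* $\sigma(t)=s_k$ on $[t_k,t_{k+1})$, and $\sigma(T)=s_N$.

Then $U=w\circ\sigma$. The number $\omega=\max_k(\Lambda(t_k)-\Lambda(t_{k-1}))$ tends to zero with the mesh.

**A differential inequality.** Fix $z\in D$ and $k$ with $l_k>0$. Put $F=E(t_k,\cdot)$ and $\phi(s)=\frac12d(w(s),z)^2$. We claim that
$$\phi'_+(s)\le F(z)-F(w(s))+2M\omega\qquad(s_{k-1}<s<s_k). \tag{8}$$

By the triangle inequality, $U_k$ also minimizes $F+d(w(s),\cdot)$. Apply (4) with $x=w(s)$, $y=U_k$ and $\varepsilon=0$, divide by $2(s_k-s)$, and let $s\uparrow s_k$. This gives $\phi'_-(s_k)\le F(z)-F(U_k)$. By (H), $\phi(s)-s^2/2$ is convex on $[s_{k-1},s_k]$. Hence
$$\phi'_+(s)\le F(z)-F(U_k)-(s_k-s).$$
Stability of $U_{k-1}$ and (7) give $F(U_{k-1})\le F(U_k)+l_k+2M\omega$. By convexity,
$$F(w(s))\le F(U_k)+(s_k-s)+2M\omega.$$
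This proves (8).

**Comparison of two partitions.** Mark the objects of a second partition by tildes. Let $s<\min(s_N,\tilde s_{\tilde N})$ be a vertex parameter of neither polygon. The function $(s_1,s_2)\mapsto\frac12d(w(s_1),\tilde w(s_2))^2$ is convex near $(s,s)$. So its derivative in direction $(1,1)$ is at most the sum of its two right partial derivatives.

Bound these by (8), with $z=\tilde w(s)$ and $z=w(s)$ respectively. By (7), the four energy terms add up to at most $2M|c(s)-\tilde c(s)|$. Integration yields
$$\tfrac12d(w(s),\tilde w(s))^2\le2M\|c-\tilde c\|_{L^1(0,L)}+2ML(\omega+\tilde\omega) \tag{9}$$
for all $s\le\min(s_N,\tilde s_{\tilde N})$.

**Passage to the limit.** By Helly's theorem, choose a subsequence along which $c_n$ and $\sigma_n$ converge pointwise. In particular, the total lengths $\sigma_n(T)$ converge. By (9), the 1-Lipschitz curves $w_n$ are uniformly Cauchy on $[0,L]$. Thus $U^n(t)=w_n(\sigma_n(t))$ converges at every $t$ to a point $u(t)$, and $u(a)=u^0$.

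Lemma 5 gives $u(t)\in S(t)$, as well as pointwise convergence of the energies and powers. Variation is lsc under pointwise convergence. So (6) and dominated convergence give "$\le$" in (E) on $[a,T]$. By Lemma 6, $u$ is an energetic solution.

Finally, set $u^-(a)=u^0$ and $u^-(t)=u(t-)$ for $t>a$. This curve is left-continuous, it is stable by Lemma 5, and
$$\operatorname{Var}(u^-;[a,T])\le\lim_{t\uparrow T}\operatorname{Var}(u;[a,t]).$$
Letting $t\uparrow T$ in (E) and using Lemma 6 shows that $u^-$ is an energetic solution. ∎

## 4. Proof of Theorem 2

**The inequality (1).** Take a fine partition of $[r,t]$. We pass from $Q_{t_{k-1}}(u_{k-1},v_{k-1})$ to $Q_{t_k}(u_k,v_k)$ in three moves.

First replace $u_{k-1}$ by $u_k$. Since $u_{k-1}$ is stable, Lemma 7 applies with $F=E(t_{k-1},\cdot)$, $x=u_{k-1}$, $y=u_k$ and $\varepsilon=\varepsilon_k=l-m$. By (5), $Q$ increases by at most
$$C\Big(\varepsilon_k+\sqrt{d(u_{k-1},u_k)\,\varepsilon_k}\Big),$$
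with $C$ independent of the partition. The sum of these errors tends to zero by Lemma 6, the Cauchy–Schwarz inequality and $\operatorname{Var}(u)<\infty$.

Next replace $v_{k-1}$ by $v_k$. The same estimate applies, and nothing changes if $v$ is constant.

Finally replace $t_{k-1}$ by $t_k$. Summed over $k$, this changes $Q$ by
$$-2\int_r^t\big(E(\tau,\bar u)-E(\tau,\bar v)\big)\big(P(\tau,\bar u)-P(\tau,\bar v)\big)\,d\tau.$$
By (3), this converges to $-2\int_r^t\Delta E\,\Delta P$. This proves (1).

Now let $u,v$ be left-continuous solutions with $u(a)=v(a)$, and write $Q(t)=Q_t(u(t),v(t))\ge0$.

**Case (a).** Since $d(u,v)^2=Q+(\Delta E)^2$,
$$\Delta E\,\Delta P\ge b(\Delta E)^2-\kappa|\Delta E|\,d(u,v)\ge(b-\kappa)(\Delta E)^2-\tfrac\kappa2Q .$$
So (1) gives
$$Q(t)+2\int_a^t(b-\kappa)(\Delta E)^2d\tau\le\int_a^t\kappa Q\,d\tau.$$
Gronwall's lemma gives $Q\equiv0$, and then $\Delta E=0$ a.e. Hence $u=v$ a.e., and everywhere by left continuity.

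**Case (b).** Let $\nabla J$ be $\beta$-Lipschitz and $\alpha$-strongly monotone. The point $u(r)$ minimizes the $\alpha$-convex function $E(r,\cdot)+\|\cdot-u(r)\|$. Together with (E), this gives
$$\tfrac\alpha2\|u(t)-u(r)\|^2\le\int_r^t\|\dot f(\tau)\|\,\|u(t)-u(\tau)\|\,d\tau .$$
Taking the supremum over $r\in[r_0,t]$ gives $\|u(t)-u(r_0)\|\le\frac2\alpha\int_{r_0}^t\|\dot f\|$. So $u$ is absolutely continuous.

Put $\zeta_u=f-\nabla J(u)$. Stability gives $\|\zeta_u\|\le1$. Differentiating (E) gives $\langle\zeta_u,\dot u\rangle=\|\dot u\|$, so $\dot u=\|\dot u\|\zeta_u$ a.e. The same holds for $v$.

Let $\delta=u-v$. Consider a time at which these identities hold and $\frac d{dt}\|\delta\|^2>0$. After possibly exchanging $u$ and $v$, we have $\|\zeta_u\|=1$ and $m:=\langle\zeta_u,\delta\rangle>0$. Since $\langle\zeta_v-\zeta_u,\zeta_u\rangle\le0$,
$$\alpha\|\delta\|^2\le\langle\zeta_v-\zeta_u,\delta\rangle\le\langle\zeta_v-\zeta_u,\delta-m\zeta_u\rangle\le\beta\|\delta\|\sqrt{\|\delta\|^2-m^2}.$$
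Therefore
$$|\Delta E|\le m+\tfrac\beta2\|\delta\|^2\le\Big(\sqrt{1-\alpha^2/\beta^2}+\tfrac\beta2\|\delta\|\Big)\|\delta\|.$$
So there are constants $c,\delta_*>0$ such that $Q\ge c\|\delta\|^2$ at every such time with $\|\delta\|\le\delta_*$.

Suppose $\|\delta\|\le\delta_*$ on $[a,t]$. The absolutely continuous function $c\|\delta\|^2$ starts at zero. It has nonpositive derivative a.e. on the set where it exceeds $\sup_{[a,t]}Q$, so it never exceeds this value. By (1),
$$c\|\delta(t)\|^2\le\sup_{[a,t]}Q\le2\int_a^t\|\dot f\|\,\|\delta\|^2d\tau .$$
By Gronwall's lemma, $\delta=0$ on $[a,t]$. Thus $\|\delta\|$ never reaches $\delta_*$, and $u=v$. ∎

## 5. Proof of Theorem 3

For $E=tJ$ and $0<r<t$, inequality (1) gives
$$Q_t(u(t),v(t))+2\int_r^t\tau\big(J(u)-J(v)\big)^2d\tau\le Q_r(u(r),v(r))\le d(u(r),v(r))^2. \tag{10}$$

**Part (b) and uniqueness.** For two solutions, $Q\ge0$ and $d(u,v)^2=Q+t^2(J(u)-J(v))^2$. So (10) implies
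$$\int_r^Td(u,v)^2dt\le\tfrac32\,T\,d(u(r),v(r))^2. \tag{11}$$
Letting $r\downarrow0$ proves (b). Uniqueness follows by left continuity.

**Behaviour at $t=0$.** Let $u$ be a solution from $u^0$. By (E), $e(t)=tJ(u(t))$ satisfies $e(t)\le e(r)+\int_r^te(\tau)\,d\tau/\tau$. As in [1], Gronwall's lemma shows that $J\circ u$ is nonincreasing.

Apply (10) to a constant $v\equiv z\in\operatorname{dom}J$ and let $r\downarrow0$. If $J(u(t))\ge J(z)$, the integral term is at least $t^2(J(u(t))-J(z))^2$. Otherwise we drop it. In both cases,
$$d(u(t),z)^2\le d(u^0,z)^2+t^2\big(J(z)-J(u(t))\big)_+^2\le d(u^0,z)^2+t^2J(z)^2. \tag{12}$$

If $J(u^0)<\infty$, take $z=u^0$. Then $J(u(t))>J(u^0)$ would force $u(t)=u^0$, which is absurd. So $J(u(t))\le J(u^0)$, and we may let $r\downarrow0$ in (E).

**Existence.** Let $x_t$ minimize $tJ+d(u^0,\cdot)$. Then $x_t\in S(\tau)$ for $0<\tau\le t$. Also $d(x_t,u^0)\le tJ(z)+d(z,u^0)$ for all $z$, so $x_t\to u^0$ as $t\downarrow0$.

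Choose $\tau_n\downarrow0$ with $\sum_n d(x_{\tau_n},u^0)<\infty$. Let $u_n=x_{\tau_n}$ on $[0,\tau_n]$. Continue it to a solution on $[0,\infty)$ by applying Theorem 1 on successive intervals. By (b), $\sum_nd(u_n(t),u_{n+1}(t))<\infty$ for a.e. $t$. So $u_n(t)$ converges to a point $\hat u(t)$ for $t$ in a set $G\subset(0,\infty)$ of full measure.

For $r\in G$, Lemma 5 gives $\hat u(r)\in S(r)$. Let $u^r$ be a left-continuous energetic solution on $[r,\infty)$ starting at $\hat u(r)$. By (11), $u^r=\hat u$ a.e. By left continuity, the curves $u^r|_{(r,\infty)}$ therefore agree on their common domains. They define a left-continuous energetic solution $u$ on $(0,\infty)$.

Passing to the limit in (12) for $u_n$ gives
$$d(u(t),z)^2\le d(u^0,z)^2+t^2J(z)^2$$
for a.e. $t$, and hence for all $t>0$. Choosing $z\in\operatorname{dom}J$ close to $u^0$ shows that $u(t)\to u^0$. This proves (a).

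**Part (c).** Put $j_k=J(U_{k-1})-J(U_k)\ge0$. Stability of $U_{k-1}$ and minimality of $U_k$ give
$$t_{k-1}j_k\le l_k\le t_kj_k.$$
Apply (5) with $F=t_kJ$, $x=U_{k-1}$, $y=U_k$, $z=u(t_k)$ and $\varepsilon=0$. Here
$$0\le m-l\le hj_k,\qquad m+l-2A\le2(F(x)-F(z))\le2TJ(u^0).$$
So the jumps of $U$ increase $Q$ by at most $2hTJ(u^0)^2$ in total. Between the jumps, use (10) with a constant curve. This gives
$$Q_t(U(t),u(t))+2\int_0^t\tau\big(J(U)-J(u)\big)^2d\tau\le2hTJ(u^0)^2 .$$
At $t=T$ both states are stable, so the first term is nonnegative. Hence
$$\int_0^Td(U,u)^2dt=\int_0^TQ_t(U,u)\,dt+\int_0^Tt^2(J(U)-J(u))^2dt\le3hT^2J(u^0)^2.$$

For optimality, take $J(x)=|x|$ on $\mathbb R$ and $u^0=1$. Then $u=\mathbf 1_{[0,1]}$. If $1$ is the midpoint of a partition interval of length $h$, the squared error is $h/2$. ∎

**The question of [1].** Mielke proposed the initial condition $\|u(t)-x_t\|\to0$ and asked whether it leads to existence and uniqueness. Since $x_t\to u^0$, it is equivalent to ours, so the answer is yes.

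The example in [1, Section 4.1] has infinite variation near $0$, and it is inferred there that $u(0+)$ does not exist. That inference is not valid. The solution in question, $(u^0-S(t))_+$, converges to $u^0$ in $L^2$ by dominated convergence.

## 6. Proof of Theorem 4

Statement 1 implies statement 2 by Theorem 3. It implies statement 3 by monotonicity of $\partial J$.

Suppose the norm does not come from an inner product. The parallelogram law then fails on some three-dimensional subspace. We construct $J$ there and set $J=\infty$ elsewhere. Subgradients extend with the same norm by Hahn–Banach. So we may assume $\dim X=3$.

If the norm is not strictly convex, some unit functional $q$ satisfies $q(v)=1$ for two different unit vectors $v$. Take $J=(1-q)_+$ and $u^0=0$. Each such $v$ gives the solutions $u(t)=\mathbf 1_{(1,\infty)}(t)\,v$ and $w(s)=\min(s,1)\,v$.

Assume from now on that the norm is strictly convex. We will find a cycle of changes of direction that amplifies the gap between two parallel descent paths. Repeating the cycle on shrinking scales then makes different paths leave the same point.

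### Step 0: transfer maps

For a unit functional $q$, let $v(q)$ be the unique unit vector with $q(v(q))=1$. The map $q\mapsto v(q)$ is continuous and odd. Write $v=v(q)$ and $v'=v(q')$. From $(q'-q)(v'-v)=(1-q(v'))+(1-q'(v))$ we get
$$0\le1-q(v')\le\eta,\qquad0\le1-q'(v)\le\eta,\qquad\eta:=\|q'-q\|\,\|v'-v\|. \tag{13}$$

Fix a unit vector $v_*$ at which the norm is differentiable, and let $q_*$ be its unique norming functional. Put
$$H=\{q:\ \|q\|=1,\ q(v_*)>0\},\qquad Y=\ker q_* .$$
A *step* is a triple $(q,q',\rho)$ with $q,q'\in H$ and $0<\rho<q(v')$. In particular $\rho<1$. Its *transfer map* is
$$B:\ker q\to\ker q',\qquad B\delta=\delta-\frac{q'(\delta)}{1-\rho\,q'(v)}\,(v'-\rho v).$$
This is the projection along $v'-\rho v$. It is bijective because $q(v'-\rho v)>0$.

For a finite chain $\gamma$ of consecutive steps, let $\rho_\gamma$ be the product of the numbers $\rho$, and let $B_\gamma$ be the composition of the transfer maps. Since $H$ is path connected, (13) shows that any two points of $H$ are joined by a chain. Consider the following semigroup of operators on the plane $Y$:
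$$\mathcal G=\{\rho_\gamma B_\gamma:\ \gamma\text{ is a chain from }q_*\text{ to }q_*\}.$$

### Step 1: $\mathcal G$ is unbounded

Suppose that $\mathcal G$ is bounded. We show that $X$ is then Euclidean.

*An extremal norm.* For $q\in H$ and $\delta\in\ker q$, put
$$N_q(\delta)=\sup\{\rho_\gamma\|B_\gamma\delta\|:\ \gamma\text{ is a chain from }q\text{ to }q_*\}.$$
Prefixing a fixed chain from $q_*$ to $q$, whose transfer map is invertible, shows that this supremum is finite. So $N_q$ is a norm on $\ker q$, and every step satisfies
$$\rho\,N_{q'}(B\delta)\le N_q(\delta). \tag{14}$$

For $\delta\notin\mathbb Rv_*$, the set $H_\delta=\{q\in H:q(\delta)=0\}$ is an open half of the unit circle of the plane $\delta^\perp\subset X^*$. For nearby $q,q'\in H_\delta$, steps in both directions fix $\delta$. Thus (13) and (14) give
$$|\log N_q(\delta)-\log N_{q'}(\delta)|\le-\log(1-\eta)=o(\|q-q'\|).$$
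So $N_q(\delta)$ is constant along $H_\delta$. Call its value $N(\delta)$.

The function $N$ agrees with a norm on each two-dimensional subspace not containing $v_*$. Near $\delta\notin\mathbb Rv_*$, it is therefore separately convex in any basis whose three vectors lie outside $\operatorname{span}(\delta,v_*)$. Finite separately convex functions are locally Lipschitz. By Rademacher's theorem, $N$ is differentiable almost everywhere.

Fix a point $\delta_0$ of differentiability and put $\nu=DN(\delta_0)$. By homogeneity, $\nu(\delta_0)=N(\delta_0)>0$.

*Claim: if $q_n\to q$ in $H_{\delta_0}$, then $v_n=v(q_n)$ satisfies*
$$\nu(v_n-v)=o(\|v_n-v\|). \tag{15}$$

We may assume $v_n\ne v$. Put $\eta_n=\|q_n-q\|\,\|v_n-v\|$ and $\rho_n=1-2\eta_n$. By (13), $(q,q_n,\rho_n)$ is a step for large $n$, and
$$2\eta_n\le1-\rho_nq_n(v)\le3\eta_n.$$
Every subsequence has a further subsequence along which
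$$\frac{v_n-v}{\|v_n-v\|}\to z,\qquad\frac{q_n-q}{\|q_n-q\|}\to\psi,\qquad\frac{\eta_n}{1-\rho_nq_n(v)}\to c>0 .$$
The transfer maps then converge to $\delta\mapsto\delta-c\,\psi(\delta)z$. By (14),
$$N(\delta-c\,\psi(\delta)z)\le N(\delta)\qquad\text{for }\delta\in\ker q\text{ near }\delta_0 .$$

We have $\psi(\delta_0)=0$, and $\psi(v)=0$ by (13). Since $\psi\ne0$ and $X=\ker q\oplus\mathbb Rv$, there is $e\in\ker q$ with $\psi(e)=1$. Thus
$$N(\delta_0+se-csz)\le N(\delta_0+se)$$
for small $s$ of either sign. Differentiability at $\delta_0$ forces $\nu(z)=0$. This proves (15).

*The function $\nu(v(q))$ vanishes on the unit circle of $\delta_0^\perp$.* Let $\pi:X\to X/\mathbb R\delta_0$ be the quotient map. Since $\|x\|\le C(\|\pi x\|+|\nu(x)|)$, (15) improves to
$$\nu(v_n-v)=o(\|\pi(v_n-v)\|).$$
The point $\pi v(q)$ is a support point, with normal $q$, of the unit disc of the quotient plane. As $q$ turns, it moves continuously and monotonically along a convex curve. So its path has finite length.

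Parametrize $H_{\delta_0}$ by the angle of $q$ plus the length travelled by $\pi v(q)$. In this parameter, $\nu(v(q))$ has derivative zero everywhere, so it is constant. The endpoints of $H_{\delta_0}$ are antipodal, and $v(\cdot)$ is continuous and odd. Hence the constant is zero, and $\nu(v(q))=0$ for all unit $q\in\delta_0^\perp$.

*Conclusion.* Let $\Pi$ be the projection onto $\ker\nu$ along $\delta_0$. For $x\notin\mathbb R\delta_0$, let $x'$ have minimal norm in $x+\mathbb R\delta_0$. By Hahn–Banach, $x'=\|x'\|v(q)$ for some unit $q\in\delta_0^\perp$. So $\Pi x=x'$, and $\|\Pi\|=1$.

Thus $\Pi^*$ is a norm-one projection of $X^*$ onto $\delta_0^\perp$. Such a projection exists for a dense set of $\delta_0$, and by compactness for all $\delta_0\ne0$. Kakutani's theorem [13] states that a three-dimensional real normed space is Euclidean if each two-dimensional subspace is the range of a norm-one projection. So $X^*$, and hence $X$, is Euclidean. This contradiction proves that $\mathcal G$ is unbounded.

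### Step 2: an amplifying cycle

We first show that $\mathcal A=\operatorname{span}\mathcal G$ is all of $\operatorname{End}(Y)$. It is a closed algebra. It contains the identity, which is the transfer map of the step $(q_*,q_*,\frac12)$.

Put $\Pi_*x=x-q_*(x)v_*$. For $q$ near $q_*$, consider the chain $q_*\to q\to q_*$ and let both numbers $\rho$ tend to zero. Its transfer map tends to $\delta\mapsto\delta-q(\delta)\Pi_*v(q)$. So $\mathcal A$ contains
$$R_q:\ \delta\mapsto q(\delta)\,\Pi_*v(q).$$

Given $0\ne\delta\in Y$, choose a unit vector near $v_*$ outside $\operatorname{span}(v_*,\delta)$. It equals $v(q)$ for some $q$ near $q_*$, because $q_*$ is the only norming functional of $v_*$. After a small perturbation, also $q(\delta)\ne0$. Then $R_q\delta\notin\mathbb R\delta$.

So $\mathcal A$ has no invariant line in $Y$, and by duality none in $Y^*$. It contains a rank-one operator $R$. The products $A_1RA_2$ with $A_i\in\mathcal A$ therefore give all rank-one operators, and $\mathcal A=\operatorname{End}(Y)$.

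If every element of $\mathcal G$ had spectral radius at most $1$, then $|\operatorname{tr}(G_1G_2)|\le2$ for all $G_1,G_2\in\mathcal G$. Letting $G_2$ run through a basis of $\operatorname{End}(Y)$ contained in $\mathcal G$ would show that $\mathcal G$ is bounded. Hence some $\rho_\gamma B_\gamma\in\mathcal G$ has spectral radius greater than $1$.

Choose $\rho'>0$ smaller than $q(v_*)$ for all $q$ occurring in $\gamma$. Repeat $\gamma$ sufficiently often and append the step $(q_*,q_*,\rho')$. We obtain steps $(q_k,q_{k+1},\rho_k)$, $0\le k<n$, with transfer maps $B_k$, such that $q_0=q_n=q_*$ and
$$\rho_{n-1}<\min_jq_j(v_*),\qquad\mu\,\rho_0\cdots\rho_{n-1}>1. \tag{16}$$
Here $\mu>1$ is the spectral radius of $B=B_{n-1}\cdots B_0$.

### Step 3: the function $J$

Extend $q_k,\rho_k,B_k$ to $k\in\mathbb Z$ with period $n$. Put
$$v_k=v(q_k),\qquad r_0=1,\qquad r_{k+1}=\rho_kr_k,\qquad p_k=r_kq_k .$$
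The sequence $(r_k)$ is strictly decreasing, and $r_k\to\infty$ as $k\to-\infty$.

For $i>j$ we always have $p_j(v_i)-r_i\ge-2r_j$. By the definition of a step and by (16), there is $\alpha>0$ such that
$$p_j(v_i)-r_i\ge\alpha r_j\qquad\text{if }i=j+1,\ \text{ or if }i>j\text{ and }n\mid i. \tag{17}$$

Choose $\epsilon\in(0,1)$ with $2\epsilon/(1-\epsilon)\le\alpha/2$. Put $L_{mn+i}=\mu^m\epsilon^i$ for $m\in\mathbb Z$ and $0\le i<n$. Then $L_k$ is comparable to $\mu^{k/n}$. Define
$$x_k=\sum_{i<k}L_iv_i,\qquad c_k=\sum_{i<k}r_iL_i,\qquad\ell_k(x)=-c_k-p_k(x-x_k).$$
Both series converge by (16), and $\ell_{k-1}(x_k)=\ell_k(x_k)=-c_k$. Our function is
$$J=\max\Big(0,\ c_1+\sup_{j\le0}\ell_j\Big).$$
It is nonnegative, convex and lsc.

We claim that there is $\beta>0$ such that
$$g_{jk}:=\ell_{k-1}(x_k)-\ell_j(x_k)\ge\beta\,(r_j+r_{k-1})\,\mu^{k/n}\qquad(j\ne k-1,k). \tag{18}$$
For $j>k$,
$$g_{jk}=\sum_{i=k}^{j-1}L_i\big(r_i-p_j(v_i)\big)\ge L_k(r_k-r_{k+1})=L_k\,\rho_{k-1}(1-\rho_k)\,r_{k-1}.$$
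For $j<k-1$,
$$g_{jk}=\sum_{i=j+1}^{k-1}L_i\big(p_j(v_i)-r_i\big).$$
Split this sum into runs that begin at $j+1$ and at the multiples of $n$. Within a run, $L_i$ decreases by the factor $\epsilon$ at each index. By (17) and the choice of $\epsilon$, a run beginning at $i_0$ contributes at least $\frac\alpha2r_jL_{i_0}$. Keeping only the last run gives $g_{jk}\ge\frac\alpha2r_jL_{k-1}$. These two bounds prove (18).

### Step 4: a continuum of solutions

There is $0\ne e\in Y$ with $\|B^{-m}e\|\le C\mu^{-m}$ for all $m\ge0$. If $B$ has a real eigenvalue of modulus $\mu$, take an eigenvector. Otherwise $B/\mu$ is conjugate to a rotation, and any $e$ works.

For small $\theta\in\mathbb R$, put $\delta_0=\theta e$ and $\delta_k=B_k^{-1}\delta_{k+1}\in\ker q_k$ for $k<0$. By the definition of $B_k$,
$$\delta_{k+1}=\delta_k-m_k(v_{k+1}-\rho_kv_k),\qquad |m_k|\le C\|\delta_k\|.$$
Set $\xi_1=\delta_0$ and
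$$\xi_{k+1}=\delta_k+m_k\rho_kv_k=\delta_{k+1}+m_kv_{k+1}\qquad(k<0).$$
Then $\|\xi_k\|\le C|\theta|\mu^{k/n}$. For all sufficiently small $\theta$, the points $y_k=x_k+\xi_k$, $k\le1$, have the following properties.

* For $k\le0$, $y_{k+1}-y_k=L_k'v_k$ with $L_k/2\le L'_k\le2L_k$. This holds because $\xi_k,\xi_{k+1}\in\delta_k+\mathbb Rv_k$.
* For $k\le0$, $\ell_{k-1}(y_k)=\ell_k(y_k)$. This holds because $p_{k-1}(\xi_k)=m_{k-1}r_k=p_k(\xi_k)$.
* For $k\le1$ and $j\ne k-1,k$, $\ell_j(y_k)\le\ell_{k-1}(y_k)$. This follows from (18).

Therefore $\sup_{j\le0}\ell_j=\ell_k$ on the segment $[y_k,y_{k+1}]$ for every $k\le0$. This supremum decreases along the polygon and ends at $\ell_0(y_1)=-c_1$. Hence $J=c_1+\ell_k$ on that segment, and
$$-p_k\in\partial J\ \text{ on }[y_k,y_{k+1}],\qquad J(y_k)-J(y_{k+1})=r_k\|y_{k+1}-y_k\|,\qquad J(y_1)=0. \tag{19}$$
As $k\to-\infty$, we have $y_k\to0$, and $J(y_k)\to c_1$ by (16). So $J(0)\le c_1<\infty$.

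Define
$$u(0)=0,\qquad u(t)=y_k\ \text{ for }\frac1{r_{k-1}}<t\le\frac1{r_k}\ \ (k\le0),\qquad u(t)=y_1\ \text{ for }t>1 .$$
This curve is left-continuous, and it is continuous at $0$. It is stable by (19), since $t\|p_k\|\le1$ for $t\le1/r_k$ and $y_1$ minimizes $J$. At each jump time $1/r_k$, the drop of $tJ$ equals the length of the jump. So (E) holds for $r>0$. It also holds for $r=0$, since $J\circ u$ is bounded.

The function $J$ does not depend on $\theta$, but the final state $y_1=x_1+\theta e$ does. Thus statement 2 fails.

For statement 3, start at $0$, traverse the $k$-th segment with velocity $r_kv_k$, and stop at $y_1$. The total time $\sum_{k\le0}L_k'/r_k$ is finite, and so is $\int\|w'\|^2=\sum_{k\le0}r_kL'_k$. Since $p_k\in\partial(\frac12\|\cdot\|^2)(r_kv_k)$, (19) shows that $w$ solves the gradient flow equation. Different values of $\theta$ give different solutions, so statement 3 fails as well. ∎
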